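\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Localization without denominators]
{Localization without denominators in the intersection theory of stacks}
\author{Claude}
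\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we prove an integral form of the localization theorem of
equivariant intersection theory, in which nothing is inverted and the
exponent is best possible. It holds on algebraic stacks of finite type
over any field, with arbitrary stabilizers, and for arbitrary Chow
cohomology classes. We use it to extend the fixed point form of the
theorem from tori to all linear algebraic groups, at every prime ideal
of the integral Chow ring of the classifying space.

For a split torus $T$ acting on a scheme $X$, Edidin and Graham
\cite{EG} showed that $i_*:A^T_*(X^T)\to A^T_*(X)$ becomes an isomorphism
after tensoring with $\mathbb Q$ and inverting the nonzero homogeneous
elements of positive degree in $R_T=\Sym(\hat T)$. Their theorem follows
those of Borel \cite{Bo} and Quillen \cite{Qu} in cohomology, and of Segal
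\cite{Se} and Thomason \cite{Th} in $K$-theory. Brion \cite{Br} refined
it, and Kresch \cite{Kr} extended it to $\Gm$-actions on Deligne--Mumford
stacks. The result closest to ours is the concentration theorem of
Aranha, Khan, Latyntsev, Park and Ravi \cite[Theorem A]{AKLPR}. It
concerns a stack $\X$ with affine stabilizers, a closed substack $\cZ$,
and a set of line bundles such that each stabilizer outside $\cZ$ acts
trivially on one of them. The conclusion is that the rational cycle
groups of $\cZ$ and $\X$ agree once the first Chern classes are inverted.
That paper also has a variant for Chern characters. A categorical version
is in \cite{KR}, and versions for Euler classes of representations are in
\cite{Ha} and \cite{YZ}.

Let $\X$ be any algebraic stack of finite type over a field, and let
$\cZ$ be a closed substack with complement $\U$. Let $d$ be the Krull
dimension of the topological space $|\U|$. In the operational Chow ring of
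$\X$, let $I$ be the set of classes which kill the fundamental class of the
residual gerbe at every point of $\U$. Our main result (Theorem
\ref{main}) is that
$$
I^{d+1}\ \text{ annihilates the kernel and the cokernel of }\
i_*:A_*(\cZ)\to A_*(\X),
$$
where $A_*$ denotes Kresch's Chow groups with integer coefficients. The
same power works after every representable base change. No class outside
$I$ has this property, and the exponent $d+1$ cannot be lowered for either
the kernel or the cokernel. It follows that $i_*$ has an inverse up to
$I^{2d+2}$ which is a bivariant class, and that localization also holds
for Chow cohomology (Corollary \ref{bivariant}). In the setting of
\cite{EG}, the theorem says that the integral kernel and cokernel are
killed by any product of $\dim X$ elements of $R_T$ which restrict to zero
on all the proper stabilizers (Corollary \ref{torus}).

The difficulty is the kernel. In \cite{EG}, \cite{Kr} and \cite{AKLPR} it
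is controlled by the next term of a long exact sequence. An operational
class on a singular space does not come with an action on that term, so we
argue differently. After blowing up, we make a given rational equivalence
flat over the base. It can then be pulled back to any cycle on the base,
and we pull it back to a cycle representing the operational class. Neither
higher Chow groups nor resolution of singularities is needed.

Combining the main theorem with Quillen's method of restricting to abelian
subgroups, we determine the multiplicative sets $S$ for which $S^{-1}i_*$
is an isomorphism (Theorem \ref{criterion}). In particular, surjectivity
implies injectivity. When the stabilizers are affine, the condition is that
some element of $S$ vanish on each torus and each group $\mu_p^r$ contained
in a stabilizer outside $\cZ$. For other stabilizers these subgroups do not
suffice, and we identify the ones that do.

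Finally, let $G$ be a linear algebraic group over an algebraically closed
field, and let $\fp$ be any prime ideal of $A^*_G=A^*(BG)$. We attach to
$\fp$ a diagonalizable subgroup $D\subset G$, unique up to conjugacy. If
$C$ is its centralizer, there is a prime $\fq\subset A^*_C$ such that
$(A^*_C)_\fq$ is faithfully flat over $(A^*_G)_\fp$ and
$$
A^G_*(X)\otimes_{A^*_G}(A^*_C)_\fq\;\simeq\;A^C_*(X^D)_\fq
$$
for every separated $G$-scheme $X$ (Theorem \ref{nonabelian}). Here $X$ may
be singular, and $\fp$ may contain the characteristic of the field. The
models for this statement are the $K$-theory theorems of \cite{Se},
\cite{Th} and \cite{EG2}. Related results on mod $p$ Chow rings of smooth
schemes, for $p$ different from the characteristic, are due to Yagita,
Totaro and Hemminger; see \cite{To}, \cite{He}.

We treat only Chow groups. The papers \cite{AKLPR}, \cite{KR}, \cite{Ha}
and \cite{YZ} cover other theories as well, and we prove nothing about
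those.

\section{Review of Chow groups of stacks}\label{review}

Stacks are algebraic in the sense of \cite{LMB}. Stacks and schemes are of
finite type over a field $k$ unless we say otherwise. A morphism is
\emph{projective} if it factors as a closed embedding into the
projectivization of a coherent sheaf, followed by the projection. A
\emph{modification} of an integral stack is a projective morphism from an
integral stack which is an isomorphism over a nonempty open substack. Any
two modifications are dominated by a third. Given $\Y\to\X$ and
$\cZ\subset\X$, we write $\Y_\cZ=\Y\times_\X\cZ$.

Kresch's groups $A_*(\X)$ have the following properties
\cite[Theorem 2.1.12, \S\S2--3]{Kr}.

(1) There are projective pushforwards, flat pullbacks, refined Gysin maps
for regular embeddings, and Chern classes, with the usual compatibilities.

(2) The excision sequence $A_*(\cZ)\to A_*(\X)\to A_*(\X-\cZ)\to0$ is exact.

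(3) Pullback to a vector bundle or an affine bundle is an isomorphism, and
the projective bundle theorem holds.

(4) For a linear algebraic group $G$, the group $A_*([X/G])$ is the
equivariant Chow group $A_*^G(X)$ of \cite{EG1}, up to a shift of degree.

\medskip

We also need the definition. A \emph{generator} on a stack $\Y$ is a triple
$(f,E,V)$, where $f:\Y_1\to\Y$ is projective, $\pi:E\to\Y_1$ is a vector
bundle, and $V\subset E$ is an integral closed substack. Its class is
$\gamma_E[V]$, where
$$\gamma_E=f_*(\pi^*)^{-1}:A_*(E)\to A_*(\Y).$$
We extend the notation $(f,E,z)$ to cycles $z$ on $E$ by linearity.

\begin{prop}\label{presentation}
$A_*(\Y)$ is the free abelian group on isomorphism classes of generators,
modulo the following elements, in which $V$ is an integral closed substack.
\begin{itemize}
\item[(R1)] $(f,E,\dv\varphi)$, for $V\subset E$ and $\varphi\in k(V)^*$.
\item[(R2)] $(f,E_1,q^{-1}V)-(f,E,V)$, for $V\subset E$ and a surjection of
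vector bundles $q:E_1\to E$.
\item[(R3)] $(fh,h^*E,V)-(f,E,\tilde h_*[V])$, for $h:\Y_2\to\Y_1$ projective
and $V\subset h^*E$, where $\tilde h:h^*E\to E$ is the induced map.
\end{itemize}
\end{prop}

\begin{proof}
These relations hold by (1) and (3). Conversely, \cite[\S2.1]{Kr} defines
$A_*(\Y)$ as a direct limit of groups $\hat A_*(\Y_1)/\hat B_*(\Y_1)$ over
projective maps $f:\Y_1\to\Y$. The group $\hat A_*(\Y_1)$ consists of cycles
on vector bundles modulo (R1) and (R2). The subgroup $\hat B_*(\Y_1)$ consists
of differences $h_{2*}\beta_2-h_{1*}\beta_1$. Here $h_1,h_2:\Y_2\to\Y_1$ are
projective with $fh_1\simeq fh_2$, the cycle $\beta_j$ lies on a bundle pulled
back by $h_j$, and $\beta_1=\beta_2$ in $\hat A_*(\Y_2)$. Such a difference is
zero modulo (R1)--(R3). The transition maps of the limit are inclusions of
components, which are cases of (R3).
\end{proof}

In particular $A_*(\Y)=A_*(\Y_{\rm red})$, so the scheme structure on a closed
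substack will not matter.

\subsection{Operational classes}

As in \cite[Chapter 17]{Fu}, an element of $A^j(\X)$ is a collection of maps
$s\cap-:A_*(\Y)\to A_{*-j}(\Y)$, one for each representable $\Y\to\X$, which
commute with projective pushforward, flat pullback and refined Gysin maps.
See \cite{CI} for a study of such operations on stacks. Composition makes
$A^*(\X)=\bigoplus A^j(\X)$ a ring, which we do not assume to be commutative.
It contains the Chern classes of vector bundles, and for $\X=[X/G]$ it
receives a map from $A^*_G$. First Chern classes of line bundles are central,
since they are built from the pushforward by the zero section and the
pullback to the bundle.

\begin{defn}
A class $s\in A^*(\X)$ \emph{vanishes at} a point $\xi\in|\X|$ if
$s\cap[\V]=0$ in $A_*(\V)$ for some nonempty open substack $\V$ of the reduced
closure of $\xi$.
\end{defn}

The classes vanishing at $\xi$ form a graded left ideal.

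Operational classes extend to larger ground fields. Let $\Y$ be of finite type
over a field $K\supset k$, with a representable $k$-morphism to $\X$. It has
models $\Y_R$ over all sufficiently large finitely generated subalgebras
$R\subset K$. By generic flatness these subalgebras form a directed system
under flat inclusions. Every generator and relation of Proposition
\ref{presentation} spreads out to some $R$. Hence $A_*(\Y)$ is the direct limit
of the $A_*(\Y_R)$ under flat pullback, with a shift of degree, and $A^*(\X)$
acts on it compatibly with the operations in (1).

The reduced closure of a point $\xi$ has a dense open substack which is a gerbe
over a variety \cite[Chapter 11]{LMB}. The generic fiber is the \emph{residual
gerbe} $\cG_\xi$. By the preceding paragraph, $s$ vanishes at $\xi$ if and only
if $s\cap[\cG_\xi]=0$.

\section{Localization}

The main theorem will follow from a statement about generic points.

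\begin{prop}\label{generic}
Let $\xi_1,\dots,\xi_m$ be the generic points of some of the irreducible
components of $\X$, and suppose $s\in A^*(\X)$ vanishes at each of them. Call a
closed substack $\W\subset\X$ \emph{small} if it contains no $\xi_i$. Then for
every representable $\Y\to\X$, the class $s$ annihilates the kernel and the
cokernel of
$$A'(\Y):=\varinjlim_{\W\ {\rm small}}A_*(\Y_\W)\longrightarrow A_*(\Y).$$
\end{prop}

The proof requires three lemmas on flat families. Let $V\to B$ be a dominant
morphism of integral stacks and $B'\to B$ a modification. The \emph{strict
transform} $V'$ is the closure in $V\times_BB'$ of the part lying over a dense
open substack where $B'\to B$ is an isomorphism. It is a modification of $V$.
Over any open substack of $V$ which is flat over $B$, it is the whole fiber
product.

The first lemma is the flattening theorem of Raynaud and Gruson. Its extension
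to stacks is due to Rydh \cite{Ry}; we include a proof of the case we use.

\begin{lemma}\label{flatten}
Let $V\to B$ be a dominant representable morphism of integral stacks, flat over
a nonempty open substack $B^\circ$. There is a coherent ideal $J\subset\cO_B$,
equal to $\cO_B$ on $B^\circ$, such that $V'\to B'$ is flat for every
modification $B'\to B$ on which $J$ becomes invertible.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 6.5]{LMB} there is a smooth surjection $\pi:B_0\to B$
from an algebraic space, with geometrically connected fibers. The fibers are
then geometrically integral, so we may replace $B_0$ by a quasi-compact open
subspace mapping onto $B$. By \cite[Part I, 5.2.2 and 5.7.9]{RG} there is an
ideal $J_0\subset\cO_{B_0}$, trivial over $B^\circ$, such that the strict
transform of $V\times_BB_0$ is flat over the blowup of $J_0$.

We construct $J$ so that a map $B_1\to B$ from a Noetherian scheme pulls $J$
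back to the zero ideal if and only if $J_0$ generates the zero ideal on
$B_0\times_BB_1$. This property determines $J$, so we may work locally in the
smooth topology of $B$. Thus we may assume that $B$ is affine, that $\pi$ has a
section which lifts to an affine \'etale chart of $B_0$, and that the completion
of the chart along the section is a power series ring over $\cO_B$. Let $J$ be
generated by the Taylor coefficients of the elements of $J_0$. If they vanish
on $B_1$, then $J_0$ vanishes on an open subspace of $B_0\times_BB_1$ which
meets every fiber. This subspace is schematically dense, because $\pi$ is flat
with integral fibers. So $J_0$ vanishes everywhere. The converse is clear, and
$J$ is trivial on $B^\circ$.

Taking $B_1$ over the zero locus of $J$ shows that $J_0\subset J\cO_{B_0}$. If
$J\cO_{B'}$ is invertible, then on $B_0\times_BB'$ we can therefore write
$J_0=J\cdot J_1$. The Taylor coefficients of $J_1$ generate the unit ideal, so
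the zero locus of $J_1$ contains no fiber over $B'$. Its complement $\Omega$ is
smooth and surjective over $B'$, and maps to the blowup of $J_0$. The pullback
to $\Omega$ of the flat strict transform is closed in $V\times_B\Omega$, is flat
over $\Omega$, and equals $V\times_B\Omega$ over a dense open subspace of
$\Omega$. Hence it is $V'\times_{B'}\Omega$, and $V'$ is flat over $B'$.
\end{proof}

The second lemma comes from the theory of relative cycles of Suslin and
Voevodsky \cite[\S3]{SV}.

\begin{lemma}\label{relative}
Let $E\to B$ be representable, with $B$ integral. Let $g_j:P_j\to E$ be finitely
many projective morphisms such that each $p_j:P_j\to B$ is flat of constant
relative dimension. Suppose that $\sum n_jg_{j*}[P_j]=0$ as a cycle on $E$. Then
$\sum n_jg_{j*}p_j^*\beta=0$ in $A_*(E_Z)$, for every closed $Z\subset B$ and
every $\beta\in A_*(Z)$.
\end{lemma}

\begin{proof}
The operation $\sum n_jg_{j*}p_j^*$ is defined after any base change, and it
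commutes with projective pushforward and flat pullback. By Proposition
\ref{presentation} it suffices to show that the cycle
$\sum n_jg_{j*}[P_j\times_BV]$ is zero for each integral stack $V$ over $B$. All
its components dominate $V$. So it is enough to prove that
$\sum n_jg_{j*}[(P_j)_K]=0$ for each field-valued point $\Spec K\to B$.

This can be checked after extending $K$ and passing to smooth covers of $B$ and
$E$. We may therefore assume that $B$ is a reduced scheme and $E$ is a scheme.
The assertion holds at the generic points of $B$. At any other point, by blowing
up its closure in a component of $B$ and normalizing, we may assume that $K$ is
the residue field of a discrete valuation ring $O$ over $B$ whose fraction field
is the function field of that component. The cycle $\sum n_jg_{j*}[(P_j)_O]$
vanishes on the generic fiber. By flatness it has no component in the special
fiber, so it is zero. Intersection with the special fiber commutes with proper
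pushforward of cycles and takes $[(P_j)_O]$ to $[(P_j)_K]$
\cite[Proposition 1.4, Lemma 1.7.2]{Fu}. The assertion follows.
\end{proof}

The third lemma makes a rational equivalence flat over the base, up to Cartier
divisors lying over a proper closed substack.

\begin{lemma}\label{divisor}
Let $V\to B$ be a dominant representable morphism of integral stacks, and let
$\varphi\in k(V)^*$. There are modifications $B'\to B$ and $P\to V$ and a flat
$B$-morphism $P\to B'$, such that $\varphi$ defines a morphism $P\to\PP^1$ with
$$\varphi^{-1}(0)=H_0+F_0,\qquad \varphi^{-1}(\infty)=H_\infty+F_\infty.$$
Here all four terms are effective Cartier divisors, $H_0$ and $H_\infty$ are flat
over $B'$, and $F_0$ and $F_\infty$ map into a proper closed substack of $B'$.
These properties persist under base change to any modification of $B'$.
\end{lemma}

\begin{proof}
Replacing $V$ by the closure of the graph of $\varphi$, we get a morphism
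$h:V\to B\times\PP^1$. Suppose first that $h$ is not dominant. The closure of its
image is irreducible, of dimension at most $\dim B$, and different from
$B\times0$ and $B\times\infty$. So it contains neither of them. We take
$H_0=H_\infty=\emptyset$ and flatten $V\to B$ by Lemma \ref{flatten}.

Now suppose $h$ is dominant, and let $t$ be the coordinate on $\PP^1$. On a smooth
chart, the local ring of $B\times\PP^1$ at a generic point of $B\times0$ is a
discrete valuation ring with uniformizer $t$. Since $\varphi$ is not a zero
divisor on $V$, the map $h$ is flat over this ring. The same holds at $\infty$.
The image of the non-flat locus is constructible, so $h$ is flat over an open
substack meeting both $B\times0$ and $B\times\infty$. Let
$J\subset\cO_{B\times\PP^1}$ be the ideal which Lemma \ref{flatten} provides for
this open substack. Its images $\mathfrak a_0,\mathfrak a_\infty\subset\cO_B$ under
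restriction to the two sections are nonzero. Choose a modification $B_1\to B$ on
which both become invertible.

Let $C_1$ be the blowup of $B_1\times\PP^1$ along the two disjoint substacks defined
by $(t,\mathfrak a_0)$ and $(t^{-1},\mathfrak a_\infty)$. Over a chart $\Spec R$ of
$B_1$ on which $\mathfrak a_0=(a)$, it has a chart $\Spec R[u]$ with $t=au$. The
divisor of zeros of $t$ on $C_1$ is the sum of the section $\Sigma_0=\{u=0\}$ and
an exceptional divisor lying over $\{a=0\}$. Every local section of $J$ has the form
$$ar+tw=a(r+uw),\qquad r\in R,$$
and there is one with $r=1$. Hence $J\cO_{C_1}=(a)$ in a neighborhood of $\Sigma_0$.
There is a similar section $\Sigma_\infty$. The blowup $C\to C_1$ of $J\cO_{C_1}$
is thus an isomorphism near both sections, and $C\to B_1$ is smooth there.

The strict transform $P_1$ of $V$ under $C\to B\times\PP^1$ is flat over $C$. The
inverse images of $\Sigma_0$ and $\Sigma_\infty$ in $P_1$ are Cartier divisors flat
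over $B_1$, and $P_1\to B_1$ is flat in a neighborhood of them. Use Lemma
\ref{flatten} once more to choose $B'\to B_1$ so that the strict transform $P$ of
$P_1$ is flat over $B'$. Over that neighborhood $P$ is the full base change of
$P_1$. So the inverse images $H_0,H_\infty\subset P$ of the two sections are flat
over $B'$. Let $F_0,F_\infty$ be the inverse images of the two exceptional divisors
of $C_1$.

For the last assertion, note that the base change of $P$ is its strict transform,
because $P$ is flat over $B'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Let $\X_i$ be the reduced closure of $\xi_i$. Call a generator $(f,E,V)$ on $\Y$
\emph{vertical} if $V$ maps into a small substack. Otherwise $V$ dominates exactly
one $\X_i$, and we call it \emph{horizontal}. The map $\gamma_E$ induces a map
$A'(E)\to A'(\Y)$, which we denote by the same symbol.

\emph{Step 1: a lift of $s$ on generators.} Choose modifications $\X_i'\to\X_i$.
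The class $s\cap[\X_i']$ is zero on a dense open substack. By excision it is the
image of a class $\beta_i\in A_*(Z_i)$, for a closed substack $Z_i\subsetneq\X_i'$.
Fix such classes. The image of $Z_i$ in $\X$ is small.

Call a generator \emph{admissible} if it is vertical, or if it is horizontal and its
strict transform $p:V'\to\X_i'$ is flat. In the second case let $g:V'\to E$ be the
natural map. For admissible generators, define an element of $A'(\Y)$ by
$$
\sigma(f,E,V)=
\begin{cases}
\gamma_E(s\cap[V])&\text{if $V$ is vertical},\\
\gamma_E\,g_*p^*\beta_i&\text{if $V$ is horizontal},
\end{cases}
$$
and extend linearly. Enlarging $Z_i$ and pushing $\beta_i$ forward does not change
$\sigma$. In both cases the image of $\sigma(f,E,V)$ in $A_*(\Y)$ is
$s\cap\gamma_E[V]$. By generic flatness and Lemma \ref{flatten}, any finite set of
generators is admissible for suitable $\X_i'$, and stays so under further
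modification. In particular $s$ kills the cokernel.

\emph{Step 2: other flat families.} Let $p:P\to\X_i'$ be flat of constant relative
dimension, and let $g:P\to E$ be a projective morphism over $\X$. Suppose that the
components of $g_*[P]=\sum n_j[V_j]$ are admissible. We claim that
\begin{equation}\label{family}
\sigma(f,E,g_*[P])=\gamma_E\,g_*p^*\beta_i .
\end{equation}
The map $(g,p):P\to E\times_\X\X_i'$ is projective. The cycles $(g,p)_*[P]$ and
$\sum n_j[V_j']$ agree over a dense open substack of $\X_i'$, and all their
components dominate $\X_i'$. So they are equal, and (\ref{family}) follows from
Lemma \ref{relative}.

\emph{Step 3: the relations.} Suppose $\alpha\in A'(\Y)$ maps to zero in $A_*(\Y)$.
Represent it by a combination $z$ of vertical generators. Then
$\sigma(z)=s\cap\alpha$, whatever choices are made in Step 1. By Proposition
\ref{presentation}, $z$ is a combination of finitely many elements (R1)--(R3). It
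suffices to choose the $\X_i'$ so that $\sigma$ is defined and zero on each of them.

For each of these elements of type (R1) with $V$ horizontal, apply Lemma
\ref{divisor} to $V\to\X_i$ and $\varphi$. Write $g:P\to E$ for the resulting map.
The cycles $g_*[H_0]$ and $g_*[H_\infty]$ are horizontal, so they are unchanged by
further modification of the base. Choose the $\X_i'$ to dominate all the
modifications given by the lemma, and so that every generator occurring in these
cycles or in our relations is admissible. Base change each $P$ to the
corresponding $\X_i'$, and then choose the $\beta_i$.

If the substack $V$ in a relation is vertical, the relation already holds in
$A'(\Y)$. Since $\sigma$ acts on its terms by $s$, it kills the relation. Assume
from now on that $V$ is horizontal.

For (R2), the strict transform of $q^{-1}V$ is $V'\times_EE_1$, and
$\gamma_{E_1}q^*=\gamma_E$. So the two terms have the same image. For (R3), apply
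(\ref{family}) to the composite $V'\to h^*E\to E$, and use
$\gamma_E\tilde h_*=\gamma_{h^*E}$.

It remains to treat (R1). We have
$$\dv\varphi=g_*\bigl([H_0]+[F_0]-[H_\infty]-[F_\infty]\bigr).$$
Let $p:P\to\X_i'$ be the flat map. Enlarge $Z_i$ so that it contains the images of
$F_0$ and $F_\infty$, and put $\delta=p^*\beta_i\in A_*(P_{Z_i})$. The image of
$\delta$ in $A_*(P)$ is $s\cap[P]$. Since $s$ commutes with the Gysin map of $F_0$,
$$s\cap[F_0]=F_0\cdot(s\cap[P])=F_0\cdot\delta\quad\text{in }A_*(F_0).$$
The image of this class in $A_*(P_{Z_i})$ is $c_1(\cO(F_0))\cap\delta$. Therefore
$$\sigma(f,E,g_*[F_0])=\gamma_E\,g_*\bigl(c_1(\cO(F_0))\cap\delta\bigr).$$

The divisor $H_0$ is flat over $\X_i'$, so it remains a Cartier divisor after every
base change. Checking on generators, we get $H_0\cdot\delta=(p|_{H_0})^*\beta_i$.
By (\ref{family}),
$$\sigma(f,E,g_*[H_0])=\gamma_E\,g_*\bigl(c_1(\cO(H_0))\cap\delta\bigr).$$
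The same formulas hold at $\infty$. Adding the four terms gives
$$\sigma(f,E,\dv\varphi)=
\gamma_E\,g_*\bigl(c_1(\cO(H_0+F_0-H_\infty-F_\infty))\cap\delta\bigr).$$
This is zero, because $\varphi$ trivializes the line bundle.
\end{proof}

The Krull dimension of $|\X|$ is finite, since the inverse images of a chain of
irreducible closed subsets in a smooth atlas of constant relative dimension have
strictly increasing dimensions.

\begin{thm}[Localization]\label{main}
Let $\cZ\subset\X$ be a closed substack with complement $\U$. Let $d$ be the Krull
dimension of $|\U|$, and let $I\subset A^*(\X)$ be the set of classes which vanish at
every point of $\U$. For every representable $\Y\to\X$, any product of $d+1$ elements
of $I$ annihilates the kernel and the cokernel of
$$i_*:A_*(\Y_\cZ)\to A_*(\Y).$$
Conversely, a class which annihilates all these cokernels lies in $I$.
\end{thm}

\begin{proof}
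For $-1\le j\le d$, let $M_j$ be the direct limit of $A_*(\Y_\W)$ over the closed
substacks $\W\supset\cZ$ for which $|\W\cap\U|$ has Krull dimension at most $j$. Then
$i_*$ is the composite of the $A^*(\X)$-linear maps
$$A_*(\Y_\cZ)=M_{-1}\to M_0\to\cdots\to M_d=A_*(\Y).$$
Fix $j\ge0$ and a substack $\W$ occurring in $M_j$. Let $\xi_1,\dots,\xi_m$ be the
generic points of the $j$-dimensional components of $|\W\cap\U|$. They are generic
points of components of $\W$. A closed substack of $\W$ containing $\cZ$ is small if
and only if it occurs in $M_{j-1}$. Apply Proposition \ref{generic} to $\W$ and pass to
the limit over $\W$. We find that $I$ kills the kernel and the cokernel of
$M_{j-1}\to M_j$. There are $d+1$ such maps, which proves the first assertion. For the
converse, take $\Y$ to be the reduced closure in $\U$ of a point.
\end{proof}

{\bf Remark.} Filtering by the dimension of supports is also how the exponent arises
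in Rost's nilpotence lemma; see \cite{Bros}. Section \ref{examples} shows that $d+1$
is optimal.

\medskip

For a regular embedding, the Gysin map inverts $i_*$ up to the Euler class. Theorem
\ref{main} gives a substitute for the Gysin map of an arbitrary closed embedding.

\begin{cor}\label{bivariant}
Let $s,s'\in I^{d+1}$. There are maps $\theta:A_*(\Y)\to A_*(\Y_\cZ)$, for all
representable $\Y\to\X$, which commute with projective pushforward, flat pullback and
refined Gysin maps, and satisfy
$$i_*\theta=ss',\qquad\theta\, i_*=ss'.$$
The kernel and the cokernel of $i^*:A^*(\X)\to A^*(\cZ)$ are annihilated by right
multiplication by $I^{2d+2}$.
\end{cor}

\begin{proof}
We may assume $s$ and $s'$ are homogeneous. Given $\alpha\in A_*(\Y)$, choose $\beta$
with $i_*\beta=s'\cap\alpha$ and set $\theta(\alpha)=s\cap\beta$. This is independent of
$\beta$, since $s$ kills the kernel. The stated properties follow because $s$, $s'$ and
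$i_*$ commute with the three operations. For $c\in A^*(\cZ)$ put
$\Phi(c)=i_*\circ c\circ\theta\in A^*(\X)$. Both $i^*\Phi$ and $\Phi\, i^*$ are right
multiplication by $ss'$.
\end{proof}

{\bf Remark.} For torus actions on schemes, localization in operational theories was
studied by Gonzales \cite{Go}, using smooth envelopes. We do not know the best exponent
in Corollary \ref{bivariant}.

\section{Localization and stabilizers}

We now express vanishing at points in terms of stabilizer groups. Throughout this
section $S\subset A^*(\X)$ is a multiplicative set whose elements commute with one
another. They need not be homogeneous.

\begin{lemma}\label{spread}
If $\V$ is a regular integral stack and $s\cap[\V]=0$, then $s$ vanishes at every point
of $\V$. If at each point of a stack some element of $S$ vanishes, then a single element
of $S$ vanishes at all of them.
\end{lemma}

\begin{proof}
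Let $\W\subset\V$ be the reduced closure of a point. After removing the non-regular locus
of $\W$ from $\V$, the inclusion $j:\W\to\V$ is a regular embedding. Then
$s\cap[\W]=j^!(s\cap[\V])=0$. It follows that a class vanishing at $\xi$ vanishes on a
dense open subset of the closure of $\xi$. The second assertion follows by Noetherian
induction, taking a product of finitely many elements of $S$.
\end{proof}

Let $H$ be a group scheme of finite type over a field. By \cite[III, \S3, no.~8]{DG},
$H^{\rm aff}=\Spec\cO(H)$ is an affine group scheme of finite type and
$H\to H^{\rm aff}$ is faithfully flat. Its kernel $H_{\rm ant}$ is \emph{anti-affine},
that is, its only regular functions are the constants. These groups commute with field
extension. We put $R_H=\Sym_\Z(\hat H)$, where $\hat H$ is the character group.

\begin{lemma}\label{gerbe}
Let $\cH$ be a gerbe of finite type over a field $F$, with geometric stabilizer $H$. Let
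$\cH\to BT$ be a morphism, where $T$ is a split torus, such that the kernel of $H\to T$ is
anti-affine. Then the action of $R_T$ on $A_*(\cH)$ factors through $R_H$, and $A_*(\cH)$
is a free $R_H$-module with basis $[\cH]$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel and $D\subset T$ the image of $H\to T$, so that $\hat H=\hat D$. Let
$\chi_1,\dots,\chi_r$ be a basis of the lattice of characters of $T$ which are trivial on
$D$. The stack $BD$ is the complement of the coordinate hyperplanes in the bundle
$\bigoplus L_{\chi_j}$ over $BT$. By excision, $A_*(BD)=R_T/(\chi_1,\dots,\chi_r)=R_D$.

The stabilizer acts trivially on the pullback of $L_{\chi_j}$ to $\cH$. This line bundle
therefore descends to $\Spec F$, and is trivial. Choosing trivializations gives a lift
$\psi:\cH\to BD$. Locally on $BD$ in the flat topology, $\psi$ is the projection from a
product with $BN$. It is thus smooth and a universal homeomorphism. Since $N$ has only
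constant functions, every coaction of $\cO(N)$ on a module is trivial. By descent, $\psi$
and all its base changes induce equivalences of categories of quasi-coherent sheaves.

Consequently pullback by $\psi$ identifies the closed substacks, projective morphisms,
vector bundles and their surjections, and rational functions on the two sides.
Isomorphisms between projective morphisms correspond as well, through their graphs.
Pullback also preserves divisors and pushforwards of cycles. So it identifies the
presentations of Proposition \ref{presentation}, and $A_*(BD)\simeq A_*(\cH)$.
\end{proof}

Let $x$ be a geometric point of $\X$, with values in any algebraically closed extension
of $k$, and let $G_x$ be its stabilizer. A \emph{test subgroup} is a closed subgroup scheme
$H\subset G_x$ for which $H^{\rm aff}$ is diagonalizable. It is \emph{elementary} if
$H^{\rm aff}$ is $\Gm^r$ or $\mu_p^r$, with $r\ge0$ and $p$ any prime. If $G_x$ is affine,
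then $H=H^{\rm aff}$. By Lemma \ref{gerbe}, the equation
$$s\cap[BH]=s_H\cap[BH]$$
defines a ring homomorphism $A^*(\X)\to R_H$, $s\mapsto s_H$. It is compatible with
restriction to smaller test subgroups, by flat pullback.

\begin{thm}\label{criterion}
With the notation of Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
\item $i_*:S^{-1}A_*(\cZ)\to S^{-1}A_*(\X)$ is an isomorphism.
\item This map is surjective.
\item $S$ meets $I$.
\item For every geometric point $x$ of $\U$ and every elementary test subgroup
$H\subset G_x$, there is an $s\in S$ with $s_H=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (3) implies (1), and (1) implies (2).

Assume (2), so that $S^{-1}A_*(\U)=0$. We may assume $\U$ is reduced and nonempty. Choose
a nonempty open substack $\V\subset\U$ which is regular and integral. By excision some
$s\in S$ kills $[\V]$, and by Lemma \ref{spread} it vanishes at all points of $\V$.
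Theorem \ref{main} now gives $S^{-1}A_*(\U-\V)=S^{-1}A_*(\U)=0$. By Noetherian induction
some $s'\in S$ vanishes at all points of $\U-\V$. Then $ss'\in I$, which proves (3).

Suppose $s\in I$, and let $x$ lie over $\xi\in|\U|$. Then $BG_x$ is obtained from
$\cG_\xi$ by field extension, and $BH\to BG_x$ is flat. Hence $s_H=0$. Thus (3) implies (4).

Assume (4). We first extend it to an arbitrary test subgroup $H\subset G_x$. Put
$M=\hat H$. Consider the quotient $M/M_{\rm tors}$ and the quotients $M/pM$, for $p$
dividing the order of $M_{\rm tors}$. They define subgroups of $H^{\rm aff}$, whose
inverse images $H_j\subset H$ are elementary. Every prime ideal of $\Sym M$ contains
$M_{\rm tors}$ or one of these groups $pM$. So the kernel of $R_H\to\prod R_{H_j}$ consists
of nilpotent elements. A power of a product of elements given by (4) therefore vanishes
in $R_H$.

Now fix $\xi\in|\U|$, and regard $\cG=\cG_\xi$ as a gerbe over a field $F$. By Lemma
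\ref{spread}, to prove (3) it suffices to find $s\in S$ which kills $[\cG]$. Over a finite
extension $F'$ we have $\cG_{F'}=BG$ for a group scheme $G$. Take a faithful representation
of $G^{\rm aff}$, and let $E$ be its pushforward along $BG\to\cG$. The pullback of $E$ to
$BG$ surjects onto this representation. Hence the kernel of the action of the stabilizer
on $E$ is exactly its anti-affine subgroup $G_{\rm ant}$.

Let $n$ be the rank of $E$, let $T\subset GL_n$ be the diagonal torus, and put
$\Y=\cG\times_{BGL_n}BT$. The map $\Y\to\cG$ is a composite of projective bundles and
affine bundles, so pullback along it is injective. For each point $\eta$ of $\Y$, the map
$\cG_\eta\to BT$ satisfies the hypothesis of Lemma \ref{gerbe}. Its geometric stabilizer $H$
is a test subgroup at a geometric point over $\xi$, and the lemma shows that
$A_*(\cG_\eta)\to A_*(BH)$ is an isomorphism. So some element of $S$ vanishes at $\eta$. By
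Lemma \ref{spread}, one element vanishes at all points of $\Y$. By Theorem \ref{main},
applied over $F$ to the empty closed substack of $\Y$, a power of it kills $[\Y]$. This
power kills $[\cG]$.
\end{proof}

{\bf Remark.} The passage to a flag bundle and then to elementary subgroups is Quillen's
\cite{Qu}. Reduction to a torus is used in the same way in \cite{AKLPR}.

\begin{cor}\label{euler}
Let $S$ be generated by the top Chern classes of a set $\Sigma$ of vector bundles on $\X$.
Then $S^{-1}i_*$ is an isomorphism if and only if each elementary test subgroup at each
geometric point of $\U$ fixes a nonzero vector in the fiber of some member of $\Sigma$.
\end{cor}

\begin{proof}
The top Chern class restricts to the product of the weights. If $H$ is elementary, a
product of nonzero characters is nonzero in $R_H$.
\end{proof}

The hypothesis of \cite[Theorem A]{AKLPR} implies this condition. So the conclusion of that
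theorem holds for Kresch's groups with integer coefficients and arbitrary stabilizers. The
groups of \cite{AKLPR} are defined motivically; they agree with $A_*\otimes\mathbb Q$ for
quotient stacks, and \cite[Remark 1.6]{CI} discusses the general comparison.

For the theorem of \cite{EG} we obtain the following refinement.

\begin{cor}\label{torus}
Let a split torus $T$ act on a scheme $X$ of dimension $n$. Let
$\mathfrak a=\bigcap\ker(R_T\to R_{T_x})$, where $x$ runs over the geometric points of
$X-X^T$. Then $\mathfrak a^n$ annihilates the kernel and the cokernel of
$i_*:A_*^T(X^T)\to A_*^T(X)$. For a multiplicative set $S\subset R_T$, the map $S^{-1}i_*$
is an isomorphism if and only if $S$ meets $\mathfrak a$.
\end{cor}

\begin{proof}
By Lemma \ref{gerbe}, $\mathfrak a$ is the inverse image of $I$ in $R_T$. An invariant
subvariety of $X-X^T$ has dimension between $1$ and $n$, so $d+1\le n$. Apply Theorems
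\ref{main} and \ref{criterion}.
\end{proof}

\section{Explicit localization for linear algebraic groups}

In this section $k$ is algebraically closed, and $G$ is a smooth affine group, not
necessarily connected or reductive. All $G$-schemes are separated. Fix an embedding
$G\subset\Gamma=GL_n$, let $T\subset\Gamma$ be a maximal torus, and put $Y=\Gamma/G$. We
begin with a standard tangent space argument (cf.\ \cite{Ri}).

\begin{lemma}\label{orbits}
Let $D\subset\Gamma$ be a diagonalizable subgroup scheme, with centralizer $L$. Then $Y^D$
is a finite union of $L$-orbits, each open and closed.
\end{lemma}

\begin{proof}
The group $L$ is a product of general linear groups. Since $D$ is linearly reductive, $Y^D$
is smooth, with tangent spaces $(T_yY)^D$. For $y\in Y^D(k)$ the orbit map $\Gamma\to Y$ is
smooth, and it is $D$-equivariant when $D$ acts on $\Gamma$ by conjugation. Taking
invariants, we see that $\Lie L\to T_y(Y^D)$ is onto. So every orbit is open, and the rest
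follows.
\end{proof}

\begin{prop}\label{support}
For every prime ideal $\fp\subset A^*_G$ there are a diagonalizable subgroup scheme
$D\subset G$ and a prime $\fr\subset R_D$ lying over $\fp$ which contains no nonzero
character. Any such $D$ is a torus or a group $\mu_p^r$.
\end{prop}

\begin{proof}
Apply Theorem \ref{criterion} with $\X=BG$, $\cZ=\emptyset$ and $S=A_G^*-\fp$. Since
$(A^*_G)_\fp\ne0$, there are an algebraically closed field $K$ and a diagonalizable
$H\subset G_K$ such that $\fp$ contains the kernel of $A_G^*\to R_H$. Choose
$\gamma\in\Gamma(K)$ with $\gamma H\gamma^{-1}\subset T_K$. This subgroup is $(H_1)_K$ for
some $H_1\subset T$, and $\gamma G\in Y^{H_1}(K)$. By Lemma \ref{orbits} we have
$\gamma=l\gamma_0g$, where $l$ centralizes $H_1$, $\gamma_0\in\Gamma(k)$ and $g\in G(K)$.
So $gHg^{-1}$ is defined over $k$. Conjugation by $g$ does not change the kernel, and we may
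assume $H\subset G$.

The ring $R_H$ is a quotient of $R_T$. It is therefore finite over $A^*_\Gamma$, and so over
$A_G^*$. Choose a prime $\fr_1\subset R_H$ over $\fp$. Let $D\subset H$ be the subgroup with
character group $\hat H/(\hat H\cap\fr_1)$, and let $\fr$ be the image of $\fr_1$ in $R_D$.
This pair has the required properties. For any such pair, $\hat D$ embeds in the additive
group of the domain $R_D/\fr$, which gives the last assertion.
\end{proof}

\begin{thm}[Localization at a prime]\label{nonabelian}
Let $\fp$, $D$ and $\fr$ be as in Proposition \ref{support}. Let $C$ be the centralizer of
$D$ in $G$, and let $\fq\subset A^*_C$ be the inverse image of $\fr$. Let $X$ be a $G$-scheme.
\begin{enumerate}
\item The ring $(A^*_C)_\fq$ is faithfully flat over $(A_G^*)_\fp$. Restriction and
pushforward give isomorphisms
$$A_*^G(X)\otimes_{A^*_G}(A^*_C)_\fq\ \xrightarrow{\ \sim\ }\ A^C_*(X)_\fq\
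\xleftarrow{\ \sim\ }\ A_*^C(X^D)_\fq .$$
\item For a closed invariant $Z\subset X$, the map $A_*^G(Z)_\fp\to A_*^G(X)_\fp$ is an
isomorphism if and only if $Z$ contains the set $X^D$.
\item The prime $\fp$ determines $D$ up to conjugacy.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $D\subset T$. Let $L$ be the centralizer of $D$ in $\Gamma$, so that
$C=G\cap L$. Put $X'=\Gamma\times^GX$, an algebraic space which is flat over $Y$. Then
$A_*^\Gamma(X')=A_*^G(X)$. The map $BL\to B\Gamma$ is a composite of Grassmann bundles and
affine bundles. By \cite[\S14.6]{Fu}, $A_L^*$ is free over $A^*_\Gamma$, and
$A_*^L(X')=A_*^\Gamma(X')\otimes_{A_\Gamma^*}A_L^*$. Applying this also when $X$ is a point,
we find that $B=A_L^*(Y)$ is free over $A_G^*$ and
$$A_*^L(X')=A_*^G(X)\otimes_{A_G^*}B.$$

By Lemma \ref{orbits}, the orbit $L/C$ of the base point is a component of $Y^D$. Let
$j:L/C\to Y$ be the inclusion, and let $b=[L/C]\in B$. Then $e=j^*b\in A_C^*$ is the top Chern
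class of the normal space, which has no nonzero $D$-invariant vector. The restriction of $e$
to $D$ is a product of nonzero characters, so $e\notin\fq$.

The part of $X'$ over $L/C$ is $L\times^CX$, whose $L$-equivariant Chow group is $A_*^C(X)$.
We have $B$-linear maps
$$j^!:A_*^L(X')\to A_*^C(X),\qquad j_*:A_*^C(X)\to A_*^L(X').$$
Both composites are multiplication by $b$, by the projection and self-intersection formulas.
So $j^!$ is an isomorphism once $b$ is inverted. When $X$ is a point this says
$B[b^{-1}]=A_C^*[e^{-1}]$, which is therefore flat over $A_G^*$. In general it says that
restriction gives
$$A_*^G(X)\otimes_{A_G^*}A_C^*[e^{-1}]\simeq A_*^C(X)[e^{-1}].$$
Localizing at $\fq$ gives the first isomorphism of (1). It also gives faithful flatness, since
a flat local homomorphism is faithfully flat.

Next we claim that for a closed $C$-invariant $Z\subset X$, the map
$A_*^C(Z)_\fq\to A_*^C(X)_\fq$ is an isomorphism if and only if $Z\supset X^D$. We check
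condition (4) of Theorem \ref{criterion} for $S=A_C^*-\fq$. If $D$ fixes a point outside $Z$,
the condition fails for $H=D$. Suppose $Z\supset X^D$, and let $H\subset C_K$ be a
diagonalizable group fixing a geometric point outside $Z$. Then $H$ does not contain $D_K$.
Conjugate $H$ in $L_K$ to a subgroup $H_1\subset T_K$. Since $D$ is central in $L$, the group
$H_1$ does not contain $D_K$ either. Choose $\chi\in\hat T$ trivial on $H_1$ and nontrivial on
$D$. If $W$ is the Weyl group of $L$, put
$$s=\prod_{w\in W}w\chi\in R_T^W=A_L^*.$$
Then $s_H=0$, while $s_D=(\chi|_D)^{|W|}\notin\fr$. So the image of $s$ in $A_C^*$ lies in $S$,
and the claim is proved.

The case $Z=X^D$ completes the proof of (1). Part (2) follows from the claim and the first
isomorphism of (1), by faithful flatness. Finally, (2) shows that $X^D\ne\emptyset$ if and only
if $A_*^G(X)_\fp\ne0$. Suppose $D'$ is another subgroup attached to $\fp$. Taking $X=G/D'$ and
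$X=G/D$, we see that each of $D$ and $D'$ is conjugate to a subgroup of the other. A surjective
endomorphism of $\hat D$ is bijective, so they are conjugate.
\end{proof}

For $G=T$ and $\fp=0$ we have $D=C=T$, and the theorem is localization over the fraction field
of $R_T$.

\subsection{The integration formula}

When $X$ is smooth, the inverse of $i_*$ is computed as in \cite[\S4]{EG}.

\begin{cor}
In Theorem \ref{nonabelian}, suppose $X$ is smooth. Let $N$ be the normal bundle of
$i:X^D\to X$. Then $c^C_{\rm top}(N)$ acts invertibly on $A_*^C(X^D)_\fq$, and every
$\alpha\in A_*^G(X)$ satisfies
$$\alpha=i_*\frac{i^*\alpha}{c^C_{\rm top}(N)}\quad\text{in }A_*^C(X)_\fq .$$
If $X$ is also complete, the image of $\int_X\alpha$ in $(A_G^*)_\fp\subset(A_C^*)_\fq$ is
$\int_{X^D}i^*\alpha/c^C_{\rm top}(N)$.
\end{cor}

\begin{proof}
The $D$-fixed locus of the total space of $N$ is the zero section. By Theorem \ref{nonabelian}
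for the group $C$, pushforward by the zero section is an isomorphism at $\fq$. This proves
invertibility. Write $\alpha=i_*\beta$. Then $i^*\alpha=c^C_{\rm top}(N)\cap\beta$, which gives
the first formula. Pushing it forward to a point gives the second.
\end{proof}

\section{Examples}\label{examples}

\subsection{The exponent for the cokernel}
Let $\Gm$ act on $\mathbb A^{d+1}$ by scalars. Take $\X=[\mathbb A^{d+1}/\Gm]$, and let $\cZ$ be
the origin, so that $\U=\PP^d$. The generator $t$ of $R_{\Gm}$ lies in $I$. The cokernel of $i_*$
is $\Z[t]/(t^{d+1})$, which is not killed by $t^d$. This also shows that the exponent in Corollary
\ref{torus} is optimal.

\subsection{The exponent for the kernel}
Fix a prime $p$, and let $\Gm$ act on $\PP^1$ by $\lambda\cdot z=\lambda^pz$. Take
$$\X=\PP^d\times B\mu_p\times[\PP^1/\Gm],$$
and let $\cZ$ be the inverse image of $\{0,\infty\}$. Then $\U=\PP^d\times B\mu_p\times B\mu_p$ has
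Krull dimension $d$. Let $h$, $u$ and $t$ be the first Chern classes of the standard line bundles
on $\PP^d$, $B\mu_p$ and $B\Gm$. The group $A_*(\cZ)$ is a sum of two copies of
$$\Z[h,u,t]/(h^{d+1},pu).$$
On $[\PP^1/\Gm]$ we have $[0]-[\infty]=\pm pt$. So $\alpha=(u,-u)$ lies in the kernel of $i_*$. The
class $h$ lies in $I$, and $h^d\alpha\ne0$.

\subsection{A non-affine stabilizer}
Let $k$ be algebraically closed of characteristic different from $2$. Let $E$ be an elliptic curve
and $Q$ the quaternion group of order $8$. Form $G=(E\times Q)/(\Z/2)$, identifying the center of
$Q$ with a subgroup of $E$ of order $2$. Then $G^{\rm aff}=(\Z/2)^2$, and Lemma \ref{gerbe} gives
$$A_*(BG)=\Z[x,y]/(2x,2y).$$
Two elements of $G$ whose images generate $G^{\rm aff}$ do not commute. So every diagonalizable
subgroup of $G$, over any extension field, lies in the kernel of one of the characters $x$, $y$,
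$x+y$. The class $s=xy(x+y)$ therefore vanishes on all of them. But it is not nilpotent, so
$A_*(BG)[s^{-1}]\ne0$. Thus diagonalizable subgroups cannot replace test subgroups in Theorem
\ref{criterion}.

\end{document}
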